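# Exact vortex-antivortex lattices of a wide-area laser: vibration spectrum and stability at any pump level

Claude

*Autonomous unpublished manuscript*

**Abstract.** The square vortex-antivortex lattice is shown to be an exact solution of the Maxwell–Bloch equations for a good cavity at any pump level. Its acoustical and optical dispersion laws are obtained in closed form. When sound exists it is longitudinal and has an isotropic speed, while shear diffuses. A sharp stability criterion is proved for a lattice of $m\times m$ vortices, uniformly in the ratio of the photon and inversion lifetimes. Between reflecting walls, the lattice can survive an arbitrarily slow inversion only if $m$ has no prime factor of the form $4n+1$. It then has three low vibration frequencies, which obey a sum rule. Exact solutions with precessing vortices are also constructed.

## I. Introduction

A broad laser is a standard example of a driven medium that orders itself in space [1]. Feng, Moloney and Newell [2] found the square pattern made of two crossed standing waves in quadrature, and showed it to be stable near threshold. Staliunas and Weiss [3] studied this vortex lattice in class B lasers by simulations and reduced equations. They found self-sustained motions, including oscillations of acoustical and optical type (see also [4], Ch. 7). Chen and Lan [5] observed such lattices in microchip lasers.

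Okulov [6,7] iterated a nonlinear Fox–Li map and obtained lattices of $4\times4$, $7\times7$ and $9\times9$ vortices. He reported a checkerboard of opposite circulations, and interpreted small spikes in the noise spectrum as vibrations like those of an atomic crystal. The evidence there is numerical, and no dispersion law or stability criterion is given.

The closest analytical work beyond [2–4] treats two transverse modes [8,9]. In particular, Liu et al. [9] found the Maxwell–Bloch eigenvalues of a degenerate pair in closed form just above threshold, and used numerics at higher pump. Ackemann's recent interpretation of laser patterns as supersolids [10] adds to the interest in their excitations.

The aim here is to derive the lattice, its vibrations and its stability from the full Maxwell–Bloch equations, with no expansion about threshold and no truncation of modes. The destabilizing mechanism is the spatial hole burning of Tang, Statz and deMars [11].

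## II. Master equations and stationary lattice

The field $E$, polarization $P$ and inversion $N$ obey the Maxwell–Bloch equations [2,12], written here in the frame of the atomic line:

$$
\begin{aligned}
\partial_tE&=i(a\Delta+\Omega)E+\sigma(P-E),\\
\partial_tP&=-P+NE,\\
\partial_tN&=b\,[\,r-N-\mathrm{Re}(\bar EP)\,].
\end{aligned}\tag{1}
$$

Time is measured in units of the dephasing time $T_2$. With photon lifetime $\tau_c$ and inversion lifetime $T_1$,

$$\sigma=T_2/2\tau_c,\qquad b=T_2/T_1,\qquad \gamma=b/\sigma=2\tau_c/T_1 .$$

The pump $r>1$ and the cavity detuning $\Omega>0$ are arbitrary and fixed. Lengths are scaled so that the lattice has period $2\pi$. Thus finding $a$ amounts to finding the physical period.

Write $c_1=\cos x$, $c_2=\cos y$, $s_1=\sin x$, $s_2=\sin y$, and let $\langle\cdot\rangle$ be the spatial mean. For $A>0$ put

$$
\begin{gathered}
e=c_1+ic_2,\qquad p=|e|^2-1,\qquad \tau=c_1^2-c_2^2,\\
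\kappa=\frac{A^2}{1+A^2},\qquad w=1+A^2|e|^2=\frac{1+\kappa p}{1-\kappa},\qquad N_0=\frac rw .
\end{gathered}
$$

Since $p=\cos(x+y)\cos(x-y)$ and $\tau=-\sin(x+y)\sin(x-y)$, we have

$$
\langle p^{2n}\rangle=\ell_n^2,\qquad \langle\tau^2p^{2n}\rangle=\frac{\ell_n^2}{(2n+2)^2},\qquad \ell_n=4^{-n}\binom{2n}{n}.\tag{2}
$$

The corresponding odd moments vanish. Hence

$$F(\kappa):=\Big\langle\frac1{1+\kappa p}\Big\rangle=\sum_{n\ge0}\ell_n^2\kappa^{2n}=\frac2\pi\mathbf K(\kappa),$$

where $\mathbf K$ is the complete elliptic integral of modulus $\kappa$.

The mean $\langle|e|^2/w\rangle$ falls from 1 to 0, with negative derivative, as $A$ increases. So there is exactly one $A$ for which

$$
\langle N_0|e|^2\rangle=1,\qquad\text{that is,}\qquad r=\frac{A^2}{1-(1-\kappa)F(\kappa)} .\tag{3}
$$

This value is used from now on. It gives $\langle N_0\rangle=r-A^2$.

**Theorem 1.** *For small $\sigma$ there is $a=\Omega+O(\sigma^2)$ such that, for every $b$, (1) has a smooth $2\pi$-periodic stationary solution*

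$$E=Ae+O(\sigma)\ \text{ in }C^2,\qquad N=\frac r{1+|E|^2},\qquad P=NE .$$

*The zeros of $E$ are exactly the points $(\frac\pi2+j\pi,\frac\pi2+l\pi)$, $j,l\in\mathbb Z$, and their charges are $(-1)^{j+l}$.*

*Proof.* With $\Omega-a=\sigma\delta$, the stationary equation is

$$ia(\Delta+1)E+\sigma(i\delta+N-1)E=0 .$$

Let $R(x,y)=(\pi-y,x)$. We work with periodic $H^4$ functions that are even in $x$ and $y$ and satisfy $E\circ R=iE$. The equation respects these symmetries, and in this class the kernel of $\Delta+1$ is $\mathbb Ce$.

Put $E=\tilde Ae+v$ with $\tilde A$ real and $v\perp e$. The implicit function theorem solves the part of the equation orthogonal to $e$, with $v=O(\sigma)$. The remaining equation is

$$i\delta\tilde A+\langle(N-1)E\bar e\rangle=0 .$$

At $\sigma=0$ it has the nondegenerate solution $(\tilde A,\delta)=(A,0)$, which therefore continues smoothly in $\sigma$. Elliptic regularity makes $E$ smooth.

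Applying $R$ twice gives $E(\pi-x,\pi-y)=-E(x,y)$. Together with evenness and periodicity, this forces the listed zeros. They are the only zeros of $e$, and its Jacobian there is $s_1s_2=(-1)^{j+l}$. Closeness in $C^1$ excludes other zeros and preserves the charges. ∎

Two constants govern the dynamics. Integration by parts in $x$, with the symmetry $x\leftrightarrow y$, gives

$$2nA^2\langle s_1^2c_1^2/w^{n+1}\rangle=-\langle p/w^n\rangle .$$

Taking $n=1,2$ and using (3), we obtain

$$
M:=2(\langle N_0\rangle-1)=4rA^2\Big\langle\frac{s_1^2c_1^2}{w^2}\Big\rangle=\frac{2r(1-\kappa)(F-1)}{\kappa}>0,\tag{4}
$$

$$
\gamma_{\rm tr}:=4rA^2\Big\langle\frac{s_1^2c_1^2}{w^3}\Big\rangle=r(1-\kappa)^2F'(\kappa).\tag{5}
$$

The constant $M$ measures the gain that the lattice leaves unused. Near threshold $\gamma_{\rm tr}\simeq\frac25(r-1)$, and $\gamma_{\rm tr}\to1/\pi$ as $r\to\infty$.

## III. Vibrations and stability of the singular lattice

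### A. Dispersion laws

Regard the field as a real two-component vector, and write $J$ for its multiplication by the imaginary unit. Then complexify, and consider a perturbation with field component $u\exp(\lambda t)$. Eliminating the perturbations of $P$ and $N$ gives $T(\lambda)u=0$, where

$$
\begin{gathered}
T=\lambda-JL+\sigma W,\qquad L=a\Delta+\Omega,\\
W=1-\frac N{1+\lambda}+\chi NEE^{\mathsf T},\qquad
\chi=\frac{b(2+\lambda)}{(1+\lambda)[(\lambda+b)(1+\lambda)+b|E|^2]} .
\end{gathered}\tag{6}
$$

For small $b$, the square bracket equals $(\lambda+\beta_1)(\lambda+\beta_2)$ with $\beta_1\ge b$ and $\beta_2\ge\frac12$. Therefore

$$|\chi|\le \frac{Cb}{|\lambda|+b}\qquad(\mathrm{Re}\,\lambda\ge0).\tag{7}$$

Put $\lambda=\sigma z$ and $h(z)=2\gamma A^2N_0/(z+\gamma w)$. Define

$$
\begin{gathered}
Z_j=z+\langle hf_j\rangle,\qquad f_+=(1+p)^2,\quad f_-=\tau^2,\quad f_\times=4c_1^2c_2^2,\\
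Z_{\rm tr}=z-M+2\langle hs_1^2c_1^2\rangle,\qquad Z_{\rm op}=z-M+2\langle hs_1^2c_2^2\rangle,\\
Z_{\rm ob}=z-M/2+\langle hc_1^2\rangle .
\end{gathered}\tag{8}
$$

The last three labels stand for translational, optical and oblique modes.

**Theorem 2.** *Fix $\gamma>0$ and $Q\in\mathbb R^2$, and take the Bloch vector $q=\sigma Q/2\Omega$. As $\sigma\to0$, the scaled eigenvalues $z$ converge, with multiplicities and locally in $\mathbb C\setminus[-\gamma(1+2A^2),-\gamma]$, to the zeros of $D_{\rm ac}D_{\rm op}$, where*

$$
\begin{aligned}
D_{\rm ac}&=zZ_\times Z_{\rm tr}^2+\tfrac12(z+Z_\times)Z_{\rm tr}|Q|^2+Q_1^2Q_2^2,\\
D_{\rm op}&=Z_+Z_-Z_{\rm op}^2+\tfrac12(Z_++Z_-)Z_{\rm op}|Q|^2+Q_1^2Q_2^2 .
\end{aligned}\tag{9}
$$

*At a simple zero the error is $O(\sigma)$. Vortices and antivortices have equal displacements in the modes of $D_{\rm ac}$, and opposite displacements in those of $D_{\rm op}$.*

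*Proof.* Write $u=\exp(iq\cdot\mathbf x)v$ with $v$ periodic, and let $\Pi$ project on $\ker(\Delta+1)$. On this kernel $L=i\sigma Q\cdot\nabla+O(\sigma^2)$. The complementary block of $T$ has a uniformly bounded inverse, and the off-diagonal blocks are $O(\sigma)$. The Schur complement of $T$ is therefore $\sigma S$, with

$$
S(z)=z-iJQ\cdot\nabla+\Pi\,(1-N_0+h\,ee^{\mathsf T})\,\Pi+O(\sigma).\tag{10}
$$

The eigenvalues, with algebraic multiplicities, are the zeros of $\det S$.

The kernel consists of the vectors

$$v=(\alpha_1c_1+\phi_2c_2+\xi_1s_1+\eta_2s_2,\ \ \phi_1c_1+\alpha_2c_2+\eta_1s_1+\xi_2s_2).$$

For these,

$$e\cdot v=(\alpha_1c_1^2+\alpha_2c_2^2)+(\phi_1+\phi_2)c_1c_2+\xi_1s_1c_1+\xi_2s_2c_2+\eta_1s_1c_2+\eta_2c_1s_2 .$$

The six terms have different parities under $x\to-x$, $y\to-y$ and $x\to x+\pi$, so $h$ does not couple them. By (3) and (4), $\Pi(1-N_0)\Pi$ is $0$ on cosines and $-M$ on sines.

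The limiting matrix thus splits into blocks for $(\phi,\xi)$ and for $(\alpha,\eta)$, each of the form

$$\begin{pmatrix}H&iD\\ iD&Z\,\mathbb 1\end{pmatrix},\qquad D=\pm\,\mathrm{diag}(Q_1,-Q_2).$$

Here $H$ is symmetric with equal diagonal entries. In the first block its eigenvalues are $z,Z_\times$, and $Z=Z_{\rm tr}$. In the second they are $Z_+,Z_-$, and $Z=Z_{\rm op}$. Each determinant equals $\det(ZH+D^2)$, which is (9). Rouché's theorem gives the convergence and the error estimate.

Finally, linearizing $Ae+v$ at a core of charge $\pm1$ gives its displacement:

$$A^{-1}(\xi_1\pm\eta_2,\ \xi_2\pm\eta_1).\tag{11}$$

This proves the last claim. ∎

Theorems 1 and 2 hold with the same proofs if $P=NE$ is imposed, since (10) is unchanged. Those rate equations are the continuous-time form of the noiseless map of [6], at line centre and without a diaphragm.

The long acoustical waves follow from (9). Let $\mu_{\rm tr}$ be the measure with density $2h(0)s_1^2c_1^2$ relative to the mean. Its mass is $M$ by (4), so

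$$
Z_{\rm tr}=z\Big(1-\int\frac{d\mu_{\rm tr}}{z+\gamma w}\Big)=\rho z+\rho'z^2+\dots,\qquad
\rho=1-\frac{\gamma_{\rm tr}}\gamma,\quad\rho'=\int\frac{d\mu_{\rm tr}}{\gamma^2w^2}.\tag{12}
$$

Let $\rho\ne0$, $K=Z_\times(0)$, $Q=|Q|(\cos\theta,\sin\theta)$ and $z=|Q|\zeta$. Then $D_{\rm ac}/|Q|^3$ tends to $K\rho\zeta(\rho\zeta^2+\frac12)$, which has three simple roots. Expanding them to the next order gives

$$
\begin{aligned}
z_{\parallel}&=\pm\frac{i|Q|}{\sqrt{2\rho}}+\frac{|Q|^2}{4\rho}\Big(\frac{\rho'}\rho-\frac{\cos^22\theta}K\Big)+O(|Q|^3),\\
z_\perp&=-\frac{|Q|^2\sin^22\theta}{2\rho K}+O(|Q|^3).
\end{aligned}\tag{13}
$$

To leading order, $\xi\parallel Q$ in the first pair of modes and $\xi\perp Q$ in the third.

For $\gamma>\gamma_{\rm tr}$ the lattice therefore carries longitudinal sound with the isotropic speed

$$c_s=\Omega\sqrt{\frac{2}{1-\gamma_{\rm tr}/\gamma}} .$$

This sound is amplified along the diagonals, and shear diffuses. For $\gamma<\gamma_{\rm tr}$ the effective mass $\rho$ is negative, and long compression waves grow without propagating.

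### B. Thresholds of the individual modes

**Lemma.**

(i) *$Z_+$, $Z_-$ and $Z_\times$ have no zeros in $\mathrm{Re}\,z\ge0$.*

(ii) *If $\gamma>\gamma_{\rm tr}$, the only zero of $Z_{\rm tr}$ in $\mathrm{Re}\,z\ge0$ is the simple zero $z=0$. If $\gamma<\gamma_{\rm tr}$, it has a positive zero.*

(iii) *There are thresholds $\gamma_{\rm op},\gamma_{\rm ob}>0$, given by (14), for $Z_{\rm op}$ and $Z_{\rm ob}$. Above its threshold the function has no zero in $\mathrm{Re}\,z\ge0$. Below it, it has a zero in $\mathrm{Re}\,z>0$.*

(iv) *At every pump level, $\gamma_{\rm op}<\gamma_{\rm tr}$ and $\gamma_{\rm ob}<\gamma_{\rm tr}$.*

*Proof.* (i) In the closed right half-plane, $\mathrm{Re}\,h>0$.

(ii) In that half-plane the integral in the bracket of (12) has modulus at most $\gamma_{\rm tr}/\gamma$. Along the positive axis it falls from this value to 0.

(iii) Both functions have the form

$$Z=z-M_0+\int\frac{\gamma w\,d\mu}{z+\gamma w},$$

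with $M_0=M$ and $M_0=M/2$ respectively. Let $\mu_-$ have density $h(0)\tau^2$. The symmetry $x\leftrightarrow y$ gives $\mu_{\rm op}=\mu_{\rm tr}+\mu_-$ on functions of $w$. Also $\langle h(0)c_1^2\rangle>\langle h(0)s_1^2c_1^2\rangle=M/2$. So in both cases the mass of $\mu$ exceeds $M_0$, and $Z(0)>0$.

A zero at $z=i\gamma\varpi$ requires

$$
\int w^2\psi\,d\mu=M_0,\qquad \gamma=\int w\psi\,d\mu,\qquad \psi=\frac1{\varpi^2+w^2}.\tag{14}
$$

The first equation has exactly one solution $\varpi>0$, and the second then fixes $\gamma$.

Zeros in the right half-plane are bounded uniformly in $\gamma$, so their number can change only at this value. There are none for large $\gamma$, where $Z\to z+Z(0)$. For small $\gamma$ there is a positive zero, because $Z(M_0/2)<0<Z(0)$.

(iv) Write $[f]$ for the average of $1/w$ with weight $f$. We use Chebyshev's inequality: multiplying a weight by an increasing function raises the average of any increasing function.

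For the optical mode, (14) gives $\int\varpi^2\psi\,d\mu_{\rm tr}=\int w^2\psi\,d\mu_-=:n_0>0$. Consequently

$$\gamma_{\rm tr}-\gamma_{\rm op}=n_0\big([\psi s_1^2c_1^2/w^2]-[\psi\tau^2]\big).$$

Removing the factor $w^{-2}$ strictly lowers the first average. It is therefore enough to show that $[\psi s_1^2c_1^2]\ge[\psi\tau^2]$.

Let $\varphi_{\rm tr}$ and $\varphi_-$ be the densities of $p$ under the weights $s_1^2c_1^2$ and $\tau^2$. Both are even. The symmetrized form of $s_1^2c_1^2$ is $(1-p^2-\tau^2)/4$, so (2) gives

$$\langle s_1^2c_1^2p^{2n}\rangle=(n+\tfrac12)\langle\tau^2p^{2n}\rangle,\qquad\text{whence}\qquad \varphi_{\rm tr}=-\tfrac12p\,\varphi_-' .$$

Under the weight $\tau^2$, the variable $\ln|p|$ is a sum of two independent variables. Each has a log-concave density, proportional to $\exp(u)\sqrt{1-\exp(2u)}$ on $u<0$. Convolution preserves log-concavity [13], so $\varphi_{\rm tr}/\varphi_-$ increases with $|p|$.

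At fixed $|p|$, the $\psi$-weighted average of $1/w$ over the two signs of $p$ is

$$\frac1{\bar w(1-v)}\Big(1+\frac{2\bar w^2v}{\varpi^2+\bar w^2(1+v)}\Big),\qquad v=\kappa^2p^2,\quad\bar w=1+A^2 .$$

This also increases with $|p|$, and the required inequality follows.

For the oblique mode, put $B=(1-\kappa)F'$ and

$$U=\Big\langle\frac{1+p}{(1+\kappa p)^2}\Big\rangle=F-B,\qquad G=\frac{\kappa F'}{F-1}\ge2 .$$

Since $w^2\psi$ increases with $w$, equations (14), (4) and (5) give

$$\gamma_{\rm ob}<\frac M2\Big[\frac{1+p}{w^2}\Big]=\frac M2(1-\kappa)\Big(1+\frac{\kappa U'}{2U}\Big),\qquad \gamma_{\rm tr}=\frac M2(1-\kappa)G .$$

The numbers $2n\ell_n^2$ increase to $2/\pi$. Thus $B$ is $\kappa/(1+\kappa)$ times a power series whose coefficients are positive and sum to $2/\pi$. So $B'>0$ and $B<1$, which imply $\kappa U'/U<G$. Since $1+G/2\le G$, the proof is complete. ∎

### C. A lattice of $m\times m$ vortices

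The square $[0,m\pi]^2$ contains $m^2$ vortices. We impose either periodic conditions, with $m$ even, or reflecting (Neumann) walls. In the second case, functions are identified with their even $2m\pi$-periodic extensions. Perturbations of all three fields are measured in $H^2$.

For each eigenvalue $\nu\ne0$ of $\Omega(\Delta+1)$, let $g_\nu$ be the maximum of $\langle N_0|f|^2\rangle/\langle|f|^2\rangle$ on its eigenspace. The largest net gain of a detuned mode is

$$\Gamma=\max_{\nu\ne0}\frac{g_\nu}{1+\nu^2}-1 .$$

Define

$$
\gamma_*=\begin{cases}
\gamma_{\rm tr}&\text{for periodic conditions,}\\
\gamma_{\rm ob}&\text{for walls, if $m$ has a prime factor}\equiv1\ (\mathrm{mod}\ 4),\\
0&\text{for walls, otherwise.}
\end{cases}
$$

**Theorem 3.** *Fix $r,\Omega,m$ and $\varepsilon\in(0,1)$. The following holds for all sufficiently small $\sigma,b>0$, whatever their ratio $\gamma$.*

(a) *If $\Gamma<0$ and $\gamma\ge(1+\varepsilon)\gamma_*$, every solution of (1) starting close enough to the lattice converges exponentially to it, up to a phase shift and, in the periodic case, a translation.*

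(b) *If $\Gamma>0$ or $\gamma\le(1-\varepsilon)\gamma_*$, there is an eigenvalue with positive real part.*

(c) *If $\gamma_*=0$, then as $\sigma,\gamma\to0$ there are three pairs of eigenvalues, $j=+,-,\times$, with*

$$
|\mathrm{Im}\,\lambda_j|\sim\omega_j=\sqrt{\sigma bk_j},\qquad \mathrm{Re}\,\lambda_j\sim-\frac{b\,rA^2\langle f_j\rangle}{k_j},\qquad k_j=2A^2\langle N_0f_j\rangle .\tag{15}
$$

*The highest frequency is the relaxation frequency, and*

$$\omega_-^2+\omega_\times^2=\omega_+^2=2\sigma b(r-1).\tag{16}$$

*The ratio $\omega_-^2/\omega_+^2$ increases strictly from $1/5$ to $4/\pi-1$ as $r$ goes from 1 to $\infty$.*

*Proof.* It suffices to consider sequences $\sigma,b\to0$ along which $\gamma\to\gamma_\infty\in[0,\infty]$.

*Step 1: detuned modes.* Let $\mathrm{Re}\,\lambda\ge0$. The operator $JL$ is skew-adjoint with compact resolvent, so $\|(\lambda+\sigma-JL)^{-1}\|\le1/\sigma$. For large $|\lambda|$ we have $\|W-1\|\le\frac12$, and hence $\|T^{-1}\|\le2/\sigma$.

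By (7), $W$ is uniformly bounded. Every spectral point in this half-plane is therefore an eigenvalue $\lambda=i\nu+\sigma z$, with $z$ bounded and $i\nu$ one of finitely many eigenvalues of $J\Omega(\Delta+1)$.

For $\nu\ne0$ we have $\chi=O(b)$. The Schur complement on that eigenspace, divided by $\sigma$, tends to

$$z+1-\frac{\Pi_\nu N_0\Pi_\nu}{1+i\nu},$$

where $\Pi_\nu$ is the eigenprojector. The largest real part of the roots, over all $\nu\neq0$, is $\Gamma$. So these modes are stable if $\Gamma<0$, and one is unstable if $\Gamma>0$.

*Step 2: resonant modes.* Let $\nu=0$. Besides the four axial unit wave vectors, the square may admit oblique ones. They exist exactly when $m^2$ is a sum of two positive squares, that is, when $m$ has a prime factor $\equiv1\pmod4$.

The coefficients in (10) contain only harmonics $(j,l)\in\mathbb Z^2$ with $j+l$ even. Two distinct unit vectors can differ by such a harmonic only if both are axial. Each oblique mode therefore feels only the mean of the coefficient matrix, and contributes a factor $Z_{\rm ob}$. Walls exclude the axial sines. Hence

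$$
\det S\to z\,Z_+Z_-Z_\times Z_{\rm ob}^{\,n}\times\begin{cases}(Z_{\rm tr}Z_{\rm op})^2&\text{(periodic)},\\1&\text{(walls)},\end{cases}\tag{17}
$$

where $n>0$ exactly when oblique modes exist.

For $0<\gamma_\infty<\infty$, the Lemma and Rouché's theorem decide stability. Above $\gamma_*$, the zero of (17) at the origin has order 3 or 1. The exact null vectors produced by phase shifts and translations exhaust it.

The same argument works for $\gamma_\infty=\infty$, where $h\to h(0)$. For $\gamma_\infty=0$, we have $h\to0$ in $\mathrm{Re}\,z>0$. If $\gamma_*>0$, this gives an unstable root near $M$ or $M/2$. This proves (b), and leaves only the case $\gamma_*=\gamma_\infty=0$.

*Step 3: the three frequencies.* By (3), $k_+=2\langle|e|^2(r-N_0)\rangle=2(r-1)$. Also $f_-+f_\times=f_+$. This gives (16). Next,

$$\frac{k_-}{k_+}=\frac{\langle\tau^2/(1+\kappa p)\rangle}{\langle(1+p)^2/(1+\kappa p)\rangle}.$$

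By (2), the numerator increases with $\kappa$ from $\frac14$ to ${}_2F_1(-\frac12,-\frac12;1;1)-1=4/\pi-1$. The denominator has derivative $-\langle p(1+p)^2/(1+\kappa p)^2\rangle$, which is negative by Chebyshev's inequality. It falls from $\frac54$ to 1. In particular, $0<k_-<k_\times<k_+$.

*Step 4: arbitrarily slow inversion.* Let $\gamma_*=\gamma_\infty=0$. The $O(\sigma)$ error in (10) may now exceed the damping, so a finer reduction is needed. Write

$$T=T_0+\sigma V,\qquad T_0=-JL+\sigma(1-N),\qquad V=z\Big(1+\frac{\sigma N}{1+\lambda}\Big)+\chi NEE^{\mathsf T}.$$

Let $\Pi_\sigma=\Pi+O(\sigma)$ be the real rank-four spectral projector of $T_0$ near 0.

We first show that $T_0\Pi_\sigma=0$, by the reciprocity argument used in [9]. View $T_0$ as a complex-linear operator on even $2\pi$-periodic fields. It has one small eigenvalue in each of the sectors $f\circ R=\pm if$. In the first sector this eigenvalue is 0, with eigenfunction $E$. The adjoint of $T_0$ is its complex conjugate, so it annihilates $\bar E$, which lies in the second sector. The second eigenvalue is thus also 0.

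Reduction with $\Pi_\sigma$ now gives

$$Sv=\Pi_\sigma Vv+O(\sigma\|V\|\,\|Vv\|).$$

Put $\vartheta=\gamma/(|z|+\gamma)$, so that $\chi=O(\vartheta)$. For bounded $z$ with $\mathrm{Re}\,z\ge0$ there are three cases.

If $|z|/\sqrt\gamma\to\infty$, then $\vartheta=o(|z|)$ and $S/z\to1$. There is no root.

If $|z|/\sqrt\gamma\to0$, then $|z|=o(\vartheta)$. Choose a basis that contains $JE$ and tends to the basis diagonalizing (10). Since $E^{\mathsf T}JE=0$, the column of $JE$ is divisible by $z$. Divide it by $z$, and divide the other columns by $\vartheta$. Up to $o(1)$, the result is diagonal with entries 1 and $\langle hf_j\rangle/\vartheta$. These are bounded away from zero, because the values of $h$ lie in one quadrant and have modulus comparable to $\vartheta$. So the only root is the simple one at $z=0$.

In the remaining case, $z=\sqrt\gamma\,\zeta$ with $\zeta$ in a compact subset of $\mathbb C\setminus\{0\}$. By (6), $S/\sqrt\gamma$ is analytic in $(\zeta,\sqrt\gamma)$ and continuous in $\sigma$, including at $\gamma=\sigma=0$. At $\gamma=0$ it equals

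$$\zeta\,\Pi_\sigma(1+\sigma N)\Pi_\sigma+2\zeta^{-1}\Pi_\sigma NEE^{\mathsf T}\Pi_\sigma .$$

Thus at a root, $-\zeta^2$ is an eigenvalue of a real matrix that annihilates $JE$. At $\sigma=0$ its eigenvalues are $0,k_-,k_\times,k_+$. They are distinct, so they stay real for small $\sigma$. There are therefore six simple roots $\zeta$, and at $\gamma=0$ they are exactly imaginary.

At $\sigma=0$ these roots solve

$$\zeta+\Big\langle\frac{2A^2N_0f_j}{\zeta+\sqrt\gamma\,w}\Big\rangle=0,\qquad\text{so}\qquad\frac{\partial\zeta}{\partial\sqrt\gamma}\Big|_{\gamma=0}=-\frac{rA^2\langle f_j\rangle}{k_j}<0 .$$

Continuity of this derivative gives (15), whatever the relative size of $\sigma$ and $\gamma$. This proves (c), and shows that these six roots are stable.

*Step 5: nonlinear stability.* Under the hypotheses of (a), the spectrum in $\mathrm{Re}\,\lambda\ge0$ consists only of the semisimple zero due to symmetry. By Step 1, the resolvent is bounded there for large $|\lambda|$.

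The Gearhart–Prüss theorem [14] states that a $C_0$-semigroup on a Hilbert space decays exponentially if the resolvent of its generator is bounded on the right half-plane. So the linearization $\mathcal A$ generates exponential decay on the spectral complement of its kernel.

Write the solution as $\Psi_{\beta(t)}+Y(t)$. Here $\Psi_\beta$ is the lattice moved by the symmetry parameters $\beta$, and $Y$ lies in that complement. Since $H^2$ is an algebra,

$$\dot Y=\mathcal AY+O\big((|\beta|+\|Y\|)\|Y\|\big),\qquad\dot\beta=O\big((|\beta|+\|Y\|)\|Y\|\big).$$

For small data, Duhamel's formula and Gronwall's inequality give exponential decay of $Y$ and convergence of $\beta$. ∎

The condition $\Gamma<0$ has an explicit form for walls when $r\le1+\Omega^2$:

$$
r-1-A^2<\Big(\frac{\Omega d_m}{m^2}\Big)^2.\tag{18}
$$

Here $d_m$ is the least nonzero value of $|j^2+l^2-m^2|$ over integers $j,l\ge0$ that both differ from $m$.

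To see this, note that modes with $|\nu|\ge\Omega$ have $g_\nu<r\le1+\nu^2$. The others are $\cos(jx/m)\cos(ly/m)$ with $0<j^2+l^2<2m^2$. Among them, $N_0$ couples an index $j$ only to $j$ or $2m-j$. Two different coupled modes of equal frequency would have to differ in both indices. Their values of $j^2+l^2$ would then add up to at least $4m^2$, which is impossible. So the gain matrix is diagonal. Its entry is 1 if one index equals $m$, and $\langle N_0\rangle=r-A^2$ otherwise. This proves (18).

For the sizes reported in [6], namely $m=4,7,9$, walls give $\gamma_*=0$ and $d_m=2,1,1$. By contrast, a $5\times5$ lattice is unstable whenever the inversion is slow enough.

On the whole plane the lattice is unstable for all small $\sigma$ and $b$. Indeed, the mode $(m-1,0)$ has gain $\langle N_0\rangle>1$, and its detuning tends to zero as $m\to\infty$. So $\Gamma>0$ for some $m$, and the growing mode extends periodically.

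### D. Precession of vortices

**Theorem 4.** *Take the periodic cell $m=2$ with $\Gamma<0$, which holds for instance if $r\le1+\Omega^2$. For small $\sigma$, a family of exact solutions of (1) branches from the lattice at $\gamma=\gamma_{\rm op}+O(\sigma)$. They are periodic in time up to a global phase. At onset their angular frequency is $\sigma\gamma_{\rm op}\varpi+O(\sigma^2)$, with $\varpi$ from (14). To leading order in $\sigma$ and in the amplitude, the cores move on circles, with vortices and antivortices in antiphase.*

*Proof.* The equation $Z_{\rm op}=0$ can be written as

$$\gamma=\Phi(z/\gamma),\qquad\Phi(\zeta)=\frac1\zeta\Big(M-\int\frac{w\,d\mu_{\rm op}}{\zeta+w}\Big).$$

At the threshold,

$$\mathrm{Re}\,\Phi'(i\varpi)=\varpi^{-1}\partial_\varpi\!\int w^2\psi\,d\mu_{\rm op}<0 .$$

So the root is simple and crosses the imaginary axis transversally. By (12), $\mathrm{Re}\,Z_{\rm tr}(i\omega)<0$ for $\omega\ne0$. By part (iv) of the Lemma, the zero of $Z_{\rm tr}$ at the origin is simple. The only other neutral modes are therefore the three symmetry modes.

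The symmetry

$$\mathcal R(E,P,N)=(-iE\circ R,\,-iP\circ R,\,N\circ R)$$

fixes the lattice and acts as a quarter turn on both $\xi$ and $\eta$. In the eigenspace $\mathcal R=i$ the crossing eigenvalue is simple, so the crossing persists for small $\sigma$.

Remove the global phase by keeping the field orthogonal to $JE$. This adds a smooth $\mathcal R$-equivariant term to (1). By Steps 1 and 5 above, the linear flow decays exponentially on the complement of a finite-dimensional spectral subspace. The equation therefore has an equivariant local centre manifold [15].

On this manifold, seek periodic orbits for which a quarter-period shift equals $\mathcal R$. This condition excludes the translation modes and leaves a kernel of complex dimension one. The Lyapunov–Schmidt proof of the equivariant Hopf theorem [16] requires just such a kernel and a transversal crossing, and it yields the branch. To leading order $\xi=0$ and $\eta$ rotates uniformly, so (11) gives the motion of the cores. ∎

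Since $\gamma_{\rm op}<\gamma_{\rm tr}$, these solutions appear where the periodic lattice is already unstable to drift.

## IV. Conclusion

For a good cavity at any pump level, the Maxwell–Bloch equations have an exact checkerboard lattice of counter-rotating vortices. Its acoustical and optical vibrations obey (9), and its stability is decided by $\Gamma$ and $\gamma_*$.

The analogy with an atomic crystal is only partial. Shear does not propagate, diagonal sound is amplified, and long sound waves exist only for $T_1<2\tau_c/\gamma_{\rm tr}$.

A stable lattice between reflecting walls, with slow inversion, has two vibration lines below the relaxation frequency. One lies between $0.447$ and $0.523$ of that frequency, and the other between $0.852$ and $0.895$. These ranges and the sum rule (16) contain no adjustable parameter and can be tested on noise spectra. The spikes reported in [6] lie above the relaxation frequency, so they are not these two modes.

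The results assume a uniform pump, emission at line centre and, in Theorems 3 and 4, an aperture commensurate with the lattice. The required smallness of $\sigma$ and $b$ depends on $r$, $\Omega$ and $m$ and has not been made explicit. The Gaussian diaphragm of [6] is not included.
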